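\documentclass[a4paper,11pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\per}{per}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eul}{\mathrm{e}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}

\title[The optimal rate of approximation of the IDS]{The optimal rate of uniform approximation of the integrated density of states for long-range percolation on groups}
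\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We compare the integrated density of states (IDS) of a long-range percolation Laplacian on a countable group with the normalised eigenvalue counting function of an arbitrary finite set $Q$. If $\beta$ is the boundary-to-volume ratio of $Q$, their uniform distance is $O(\beta\ln(2+1/\beta)+\sqrt{\ln|Q|/|Q|})$ with high probability. Both terms are optimal. In particular, the logarithm in the first term, which is absent for monotiles of amenable groups, does occur on a solvable group. We also determine exactly the sequences of sets along which the approximation converges almost surely.
\end{abstract}
\maketitle

\section{Introduction}

This paper is about the spectral distribution of random graphs on a countable group $G$. Two elements $x,y$ are joined with probability $p(xy^{-1})$, independently for different pairs, where $p$ is summable. The Laplacian $\Delta_\omega$ of this graph is in general unbounded and of infinite range. Its integrated density of states $N$ is the distribution function of its expected spectral measure at a vertex. For a finite set $Q$, let $N^Q_\omega(E)$ be the proportion of eigenvalues at most $E$ of the compression of $\Delta_\omega$ to $Q$. Schwarzenberger \cite{S12} proved that $N_\omega^{Q_n}$ converges uniformly, almost surely, if $(Q_n)$ is a strictly increasing, tempered F\o lner sequence of monotiles in a finitely generated amenable group.

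We ask how large $\|N^Q_\omega-N\|_\infty$ is for a set $Q$ about which nothing is assumed. Let $\beta(Q)$ be the expected number of edges leaving $Q$, divided by $|Q|$. Cutting an edge is a perturbation of bounded rank, which suggests an error of order $\beta(Q)$ in addition to the random fluctuations. This turns out to be true for monotiles and false in general. The correct order is
\[
\phi(\beta):=\beta\ln(2+1/\beta),\qquad \phi(0):=0 .
\]

The paper is arranged as follows. Section 2 fixes the setting, and Section 3 controls the fluctuations. In Section 4 we count eigenvalues on invariant random subsets of $G$. Repeated unions and intersections of independent copies drive such a set towards $\emptyset$ or $G$ at an exponential rate, and each round costs one boundary term. This argument takes the place of tilings and quasi-tilings. Section 5 contains the approximation theorems, and Section 6 shows that they are optimal. For sequences of sets the outcome is the following.

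\begin{Theorem*}
Let $Q_1,Q_2,\dots$ be finite subsets of a countable group with strictly increasing cardinalities. Then almost surely, for all large $n$,
\[
\|N_\omega^{Q_n}-N\|_\infty\le 30\,\phi(\beta(Q_n))+5\sqrt{\frac{(1+\|p\|_1)\ln|Q_n|}{|Q_n|}} .
\]
For monotiles of an amenable group the first term can be replaced by $\beta(Q_n)$. None of these three terms can be replaced by one of smaller order.
\end{Theorem*}

We also find the exact hypothesis for the qualitative statement (Theorem \ref{thm:iff}). If the graph is not deterministic, almost sure uniform convergence along an arbitrary sequence $(Q_n)$ holds if and only if $\beta(Q_n)\to0$ and fair coin tosses obey the strong law of large numbers along $(Q_n)$.

We turn to earlier work. Uniform convergence for operators of finite range on amenable geometries was studied in \cite{LV09,LSV11}, among others. Ayadi, Schwarzenberger and Veseli\'c \cite{ASV13} treated long-range percolation with random weights. Their method removes the tiling assumption of \cite{S12} for tempered F\o lner sequences in finitely generated groups, see also \cite{S13}; their theorem gives no rate. Error estimates on general amenable groups appear in \cite{PS16,SSV18}. They rest on Ornstein--Weiss quasi-tilings and involve the invariance of $Q$ under a chain of auxiliary F\o lner sets, whereas our boundary term depends on $\beta(Q)$ alone. Recently K\"amper, Schumacher, Schwarzenberger and Veseli\'c \cite{KSSV26} obtained explicit confidence regions for the Anderson model on cubes of side $L$ in $\ZZ^d$, and discussed extensions to amenable groups and to long-range percolation. Their error is of order $L^{-1}$ for the expected counting function, and of order $L^{-1/2}$ for the random one when $d\ge3$. For the present model we find the exact almost sure order on such cubes, for every $p$ whose support generates $\ZZ^d$. It is $L^{-1}$ if $p$ has finite support.

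On sofic groups, almost sure weak convergence was proved without an ergodic theorem in \cite{SS15}. For rational coefficients, weak convergence can be strengthened by arithmetic arguments \cite{ATV13,DPS26}. That concentration can substitute for temperedness is thus known, see also \cite{FH19}, and the martingale argument of Section 3 is standard, cf.\ \cite{GL09}. To our knowledge, the new results are the bound $\phi(\beta)$ for arbitrary sets, its optimality, and the necessary and sufficient condition for convergence.

Two ideas are borrowed from other subjects. The recursion for the densities in Section 4 is that of channel polarisation, and we use the potential function of Ar\i kan and Telatar \cite{AT09}. In Section 6 a reversible Turing machine is encoded in a group ring, as in the work of Grabowski \cite{G14}.

\section{The model}

Let $G$ be a countable group with unit $\id$. Let $p:G\to[0,1]$ satisfy $p(s)=p(s^{-1})$, $p(\id)=0$ and $\|p\|_1<\infty$, and put $v:=1+\|p\|_1$. For each unordered pair $e=[x,y]$ let $\omega_e$ be a Bernoulli variable with mean $p_e:=p(xy^{-1})$, all these variables being independent. The pairs with $\omega_e=1$ are the edges of a graph $\Gamma_\omega$ whose law is invariant under right translations. The degree $m_\omega(x)$ has mean $\|p\|_1$, so $\Gamma_\omega$ is almost surely locally finite. The operator
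\[
\Delta_\omega f(x)=\sum_{y}\omega_{[x,y]}\,(f(x)-f(y))
\]
is then essentially selfadjoint on the finitely supported functions \cite{W09}, and we use the same symbol for its closure. The IDS is
\[
N(E):=\EE\langle\delta_\id,1_{(-\infty,E]}(\Delta_\omega)\delta_\id\rangle .
\]

We write $H[Q]$ for the compression of an operator $H$ to $\ell^2(Q)$. For a Hermitian matrix $A$, let $n(A)(E)$ be the number of its eigenvalues in $(-\infty,E]$. For finite $Q\subset G$, always assumed non-empty, we set
\[
N_\omega^Q:=\frac{n(\Delta_\omega[Q])}{|Q|},\qquad \bar N^Q:=\EE N_\omega^Q,\qquad
\beta(Q):=\frac1{|Q|}\sum_{x\in Q,\,y\notin Q}p(xy^{-1})=\sum_{s\in G}p(s)\frac{|sQ\setminus Q|}{|Q|}.
\]
For functions of the energy, $\|\cdot\|$ is the supremum norm. By interlacing, a perturbation of rank one changes $n(A)$ by at most one, and
\begin{equation}\label{eq:interlace}
0\le n(A[Q])-n(A[Q'])\le|Q\setminus Q'|\qquad\text{for }Q'\subset Q.
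\end{equation}

Let $G_p$ be the subgroup generated by the support of $p$. Then $\beta(Q_n)\to0$ holds if and only if $|gQ_n\setminus Q_n|/|Q_n|\to0$ for all $g\in G_p$. For $G_p=G$ this is the F\o lner condition. A finite set $Q$ is a \emph{monotile} if $G$ is a disjoint union of right translates of $Q$. A sequence is \emph{strictly increasing} if $|Q_{n+1}|>|Q_n|$ for all $n$. Note also that $\phi$ is increasing.

\section{Concentration inequality}

\begin{Lemma}\label{lem:conc}
For every finite $Q\subset G$ and $t>0$,
\[
\PP\bigl(\|N_\omega^Q-\bar N^Q\|\ge t+|Q|^{-1}\bigr)\le4|Q|\exp\bigl(-t^2|Q|/(4v)\bigr).
\]
\end{Lemma}
\begin{proof}
We may assume $t\le1$. Fix $E$ and reveal one by one the variables $\omega_e$ for which $e$ meets $Q$. Each of them affects $\Delta_\omega[Q]$ by a matrix of rank one. Hence the martingale differences of $n(\Delta_\omega[Q])(E)$ are $D_e=c_e(\omega_e-p_e)$, with $c_e$ predictable and $|c_e|\le1$. For $|\lambda|\le1$, the inequality $\eul^u\le1+u+u^2$ on $[-1,1]$ bounds the conditional expectation of $\eul^{\lambda D_e}$ by $\exp(\lambda^2p_e)$. As $\sum p_e\le v|Q|$, Markov's inequality with $\lambda=\pm t/(2v)$ gives
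\[
\PP\bigl(|N_\omega^Q(E)-\bar N^Q(E)|\ge t\bigr)\le2\exp\bigl(-t^2|Q|/(4v)\bigr).
\]
The same holds for the left limits at $E$. Put $E_i=\min\{E:\bar N^Q(E)\ge i/|Q|\}$ for $1\le i<|Q|$. By monotonicity, $\|N^Q_\omega-\bar N^Q\|$ exceeds the largest deviation at the points $E_i$ and $E_i-$ by at most $1/|Q|$. A union bound completes the proof.
\end{proof}

For sequences without any growth condition we need a softer tool.

\begin{Definition}
A sequence $(Q_n)$ of finite sets is \emph{averaging} if $|Q_n|^{-1}\sum_{x\in Q_n}\xi_x\to0$ almost surely, where the $\xi_x$, $x\in G$, are independent and uniform on $\{-1,1\}$.
\end{Definition}

By Hoeffding's inequality this holds if $|Q_n|/\ln n\to\infty$, and so for all strictly increasing sequences. By \cite{L01} it also holds for tempered F\o lner sequences in infinite groups.

\begin{Lemma}\label{lem:avg}
Let $(Q_n)$ be averaging. Let $(Y_x)_{x\in G}$ be uniformly bounded and a union of finitely many independent families. Then $|Q_n|^{-1}\sum_{x\in Q_n}(Y_x-\EE Y_x)\to0$ almost surely.
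\end{Lemma}
\begin{proof}
Treating the families separately, we may assume that the $Y_x$ are independent, centred and bounded by one. For $a\in\RR^G$ put
\begin{equation}\label{eq:q}
q_k(a):=\sup_{n\ge k}\Bigl(\frac1{|Q_n|}\sum_{x\in Q_n}a_x\Bigr)_+ .
\end{equation}
This is convex in $a$ and decreasing in $k$. Given $Y$, choose independent signs $\xi_x$ with means $Y_x$. Unconditionally they are independent and uniform. Jensen's inequality gives $\EE q_k(\pm Y)\le\EE q_k(\xi)$, and the right side tends to zero by dominated convergence.
\end{proof}

\section{Counting eigenvalues}

Throughout this section $p$ has finite support, so that $\Delta_\omega$ is uniformly bounded. We consider random subsets and partitions of $G$ which are independent of $\omega$ and whose joint law is invariant under right translations. We call them \emph{invariant}. The uniformly bounded random operators on $\ell^2(G)$ which depend equivariantly on $\omega$ and on these data form a von Neumann algebra with the tracial state $\tau(H)=\EE\langle\delta_\id,H\delta_\id\rangle$. We recall the rank inequality in this setting.

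\begin{Lemma}\label{lem:rank}
For selfadjoint $H,H'$ in this algebra and $E\in\RR$,
\[
\bigl|\tau(1_{(-\infty,E]}(H))-\tau(1_{(-\infty,E]}(H'))\bigr|\le\PP\bigl((H-H')\delta_\id\ne0\bigr).
\]
\end{Lemma}
\begin{proof}
Let $P_1=1_{(-\infty,E]}(H)$ and $P_2=1_{(E,\infty)}(H')$, and let $P_3$ be the projection onto $\ell^2(\{x:H\delta_x=H'\delta_x\})$. A unit vector $f$ in all three ranges would satisfy $E\ge\langle f,Hf\rangle=\langle f,H'f\rangle>E$. So $P_1\wedge P_2\wedge P_3=0$. Since $\tau(P\wedge P')\ge\tau(P)+\tau(P')-1$ for any two projections, we get $\tau(P_1)+\tau(P_2)+\tau(P_3)\le2$. This is one of the two inequalities, and the other follows by symmetry.
\end{proof}

For an invariant set $A$ we define
\[
\rho(A):=\PP(\id\in A),\qquad \per(A):=\sum_sp(s)\,\PP(\id\in A,\ s\notin A),
\]
\[
\Phi(A)(E):=\tau\bigl(1_A\,1_{(-\infty,E]}(1_A\Delta_\omega1_A)\bigr),\qquad\Psi(A):=\Phi(A)-\rho(A)N .
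\]
Suppose $A$ carries an invariant partition, and we replace $\Delta_\omega[A]$ by the direct sum of its compressions to the parts. By Lemma \ref{lem:rank} this changes $\Phi(A)$ by at most
\begin{equation}\label{eq:cut}
\sum_sp(s)\,\PP(\text{$\id$ and $s$ lie in different parts of $A$}).
\end{equation}

The next lemma is the main step towards the upper bound.

\begin{Lemma}\label{lem:polar}
For every invariant set $A$ with density $\rho=\rho(A)$ and every $k\in\NN_0$,
\[
\|\Psi(A)\|\le(2k+2)\per(A)+(3/4)^{k/2}\sqrt{\rho(1-\rho)} .
\]
\end{Lemma}
\begin{proof}
Let $A,B$ be jointly invariant. Since $\PP(\id\in B)=\PP(s\in B)$, the events $\{\id\in B,s\notin B\}$ and $\{\id\notin B,s\in B\}$ have the same probability. So \eqref{eq:cut} gives
\begin{equation}\label{eq:two}
\|\Psi(A)-\Psi(A\cap B)-\Psi(A\setminus B)\|\le2\per(B).
\end{equation}
We apply this also to $A\cup B$ in place of $A$ and subtract, which yields
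\begin{equation}\label{eq:mod}
\|\Psi(A)+\Psi(B)-\Psi(A\cap B)-\Psi(A\cup B)\|\le4\per(B).
\end{equation}

We now use induction on $k$. Both $\Phi(A)$ and $\rho N$ take values in $[0,\rho]$, so $\|\Psi(A)\|\le\rho$. As $\Psi(G)=0$, \eqref{eq:two} also gives
\[
\|\Psi(A)\|\le\|\Psi(G\setminus A)\|+2\per(A)\le1-\rho+2\per(A).
\]
This settles the case $k=0$, because $\min(\rho,1-\rho)\le\sqrt{\rho(1-\rho)}$.

For the induction step let $B$ be an independent copy of $A$, and put $A_-=A\cap B$ and $A_+=A\cup B$. Their densities are $\rho_-=\rho^2$ and $\rho_+=2\rho-\rho^2$. By \eqref{eq:mod},
\[
\|\Psi(A)\|\le2\per(A)+\tfrac12\bigl(\|\Psi(A_-)\|+\|\Psi(A_+)\|\bigr).
\]
The set function $A\mapsto1_{\{\id\in A,\,s\notin A\}}$ is submodular, so $\per(A_-)+\per(A_+)\le2\per(A)$. By the Cauchy--Schwarz inequality,
\[
\sum_\pm\sqrt{\rho_\pm(1-\rho_\pm)}=\sqrt{\rho(1-\rho)}\Bigl(\sqrt{\rho(1+\rho)}+\sqrt{(1-\rho)(2-\rho)}\Bigr)\le\sqrt3\sqrt{\rho(1-\rho)} .
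\]
Hence the assertion for $k$, applied to $A_\pm$, gives the assertion for $k+1$.
\end{proof}

\section{Uniform approximation}

We return to general $p$ and first estimate the expected counting function from both sides.

\begin{Theorem}\label{thm:mean}
For every finite subset $Q$ of a countable group $G$,
\[
(2+\|p\|_1)^{-3}\,\beta(Q)\le\|\bar N^Q-N\|\le30\,\phi(\beta(Q)).
\]
If $G$ is amenable and $Q$ is a monotile, then $\|\bar N^Q-N\|\le\beta(Q)$.
\end{Theorem}
\begin{proof}
Write $\beta=\beta(Q)$.

\emph{Reduction to finite support.} Exhaust $G$ by finite symmetric sets $S_j$, and keep only the edges $[x,y]$ with $xy^{-1}\in S_j$. This does not increase $\beta$. On each finitely supported function the truncated Laplacians eventually agree with $\Delta_\omega$, so they converge in the strong resolvent sense. Thus their IDS converge to $N$ at its points of continuity, and their expected counting functions on $Q$ converge to $\bar N^Q$. By right-continuity it suffices to prove the two upper bounds for finitely supported $p$.

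\emph{Monotiles.} The sets $T\subset G$ for which $(Qg)_{g\in T}$ partitions $G$ form a non-empty compact $G$-space. If $G$ is amenable, there is therefore an invariant random such $T$, and necessarily $\PP(\id\in T)=1/|Q|$. For this partition \eqref{eq:cut} equals $\beta$. Summing over the possible positions of $\id$ in its tile shows that $\bigoplus_{g\in T}\Delta_\omega[Qg]$ has the distribution function $\bar N^Q$ with respect to $\tau$. Hence $\|\bar N^Q-N\|\le\beta$.

\emph{Arbitrary sets.} Let $0<\epsilon\le1$. Let $T$ contain each element of $G$ independently with probability $\epsilon/|Q|$, and put $A=\bigcup_{g\in T}Qg$. The number $Z$ of these translates which contain $\id$ satisfies $\EE Z=\epsilon$ and $\EE\binom Z2\le\epsilon^2/2$. Therefore
\[
0\le\epsilon-\rho(A)\le\epsilon^2/2,\qquad\PP(Z\ge2)\le\epsilon^2/2,
\]
and a union bound gives $\per(A)\le\epsilon\beta$.

For $g\in T$ let $C_g$ consist of the points covered by $Qg$ only. We partition $A$ into the sets $C_g$ and the set of multiply covered points. Two points in different parts are separated by some $Qg$ with $g\in T$, so \eqref{eq:cut} is at most $2\epsilon\beta$. After cutting, the multiply covered points contribute an amount in $[0,\epsilon^2/2]$ to $\Phi(A)$. By invariance, the sets $C_g$ contribute
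\[
\frac{\epsilon}{|Q|}\,\EE\bigl(n(\Delta_\omega[C_\id])\bigm|\id\in T\bigr).
\]
This lies between $\epsilon\bar N^Q-\epsilon^2$ and $\epsilon\bar N^Q$, by \eqref{eq:interlace} and $\EE(|Q\setminus C_\id|\mid\id\in T)\le\epsilon|Q|$. Consequently $\|\Phi(A)-\epsilon\bar N^Q\|\le2\epsilon\beta+\epsilon^2$. We combine this with Lemma \ref{lem:polar} and divide by $\epsilon$:
\[
\|\bar N^Q-N\|\le(2k+4)\beta+\tfrac32\epsilon+(3/4)^{k/2}\epsilon^{-1/2}.
\]
For $0<\beta<1$ take $\epsilon=\beta$ and $k=\lceil3\ln(1/\beta)/\ln(4/3)\rceil$. The right side is then at most $\beta(21\ln(1/\beta)+9)\le30\phi(\beta)$. For $\beta=0$ let $k\to\infty$ and then $\epsilon\to0$. For $\beta\ge1$ the claim is trivial.

\emph{Lower bound.} Put $L=1+\Delta_\omega$, fix $x\in Q$, and let $u=L[Q]^{-1}\delta_x$, extended by zero. The matrix $L[Q]$ is positive definite with non-positive off-diagonal entries. Hence $u\ge0$ and $u(x)\ge(1+m_\omega(x))^{-1}$. Let
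\[
f=u+\sum_{y\notin Q}t_y\delta_y,\qquad t_y=\frac{\omega_{[x,y]}\,u(x)}{1+m_\omega(y)} .
\]
For $y\notin Q$ we have $(Lu)(y)\le-\omega_{[x,y]}u(x)$. Thus
\begin{align*}
\langle\delta_x,L^{-1}\delta_x\rangle\ge2f(x)-\langle f,Lf\rangle
&\ge u(x)+\sum_{y\notin Q}\bigl(2t_yu(x)-t_y^2(1+m_\omega(y))\bigr)\\
&\ge\langle\delta_x,L[Q]^{-1}\delta_x\rangle+\sum_{y\notin Q}\frac{\omega_{[x,y]}}{(1+m_\omega(x))^2(1+m_\omega(y))}.
\end{align*}
Given $\omega_{[x,y]}=1$, both degrees have mean at most $1+\|p\|_1$. We take expectations, use Jensen's inequality and average over $x\in Q$. This gives
\[
\frac{\beta}{(2+\|p\|_1)^3}\le\int\frac{dN(E)-d\bar N^Q(E)}{1+E}=\int_0^\infty\frac{N(E)-\bar N^Q(E)}{(1+E)^2}\,dE\le\|\bar N^Q-N\|.\qedhere
\]
\end{proof}

\begin{Corollary}\label{cor:rate}
If $|Q|\ge2$, then with probability at least $1-4|Q|^{-3}$
\[
\frac{\beta(Q)}{(2+\|p\|_1)^3}-5\sqrt{\frac{v\ln|Q|}{|Q|}}\le\|N_\omega^Q-N\|\le30\,\phi(\beta(Q))+5\sqrt{\frac{v\ln|Q|}{|Q|}} .
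\]
For a monotile of an amenable group, $30\phi(\beta(Q))$ can be replaced by $\beta(Q)$. Along a strictly increasing sequence, almost surely these estimates hold for all large $n$.
\end{Corollary}
\begin{proof}
Combine Theorem \ref{thm:mean} with Lemma \ref{lem:conc} for $t=4\sqrt{v\ln|Q|/|Q|}$, and use the Borel--Cantelli lemma.
\end{proof}

\begin{Remark}\label{rem:cubic}
Suppose that $G=G_p$ is finitely generated and amenable, and that balls of radius $r$ have at least $cr^3$ elements. The isoperimetric inequality of \cite{CS93} gives $\beta(Q)\ge c'|Q|^{-1/3}$, so the square root is negligible. For the sequences considered in \cite{S12}, the error is then almost surely of the exact order $\beta(Q_n)$. For cubes of side $L$ in $\ZZ^d$, $d\ge3$, and $p(x)\asymp|x|^{-d-\alpha}$, this order is $L^{-\alpha}$, $L^{-1}\ln L$ or $L^{-1}$, according as $0<\alpha<1$, $\alpha=1$ or $\alpha>1$.
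\end{Remark}

We now allow arbitrary sequences. If $p$ takes only the values $0$ and $1$, Theorem \ref{thm:mean} shows that uniform convergence is equivalent to $\beta(Q_n)\to0$. All other cases are covered by the next result.

\begin{Theorem}\label{thm:iff}
Suppose that $0<p(s)<1$ for some $s\in G$, and let $(Q_n)$ be any sequence of finite sets. Then $\|N_\omega^{Q_n}-N\|\to0$ almost surely if and only if $\beta(Q_n)\to0$ and $(Q_n)$ is averaging.
\end{Theorem}
\begin{proof}
\emph{Sufficiency.} Fix $\delta>0$. Intersecting some $Q_n$ with a suitable right coset of $G_p$ and translating, we find a finite $K\subset G_p$ with $\beta(K)\le\delta$. Give the elements of $G$ independent uniform labels in $[0,1]$. As in min-wise hashing \cite{B97}, let $c(x)$ be the element of $K^{-1}x$ with the least label. The cells $C_g=c^{-1}(g)\subset Kg$ partition $G$, and
\[
\PP(c(x)\ne c(gx))\le2|gK\setminus K|/|K| .
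\]
For fixed $g$, each of these events shares labels with a bounded number of the others. So they split into finitely many independent families. By Lemma \ref{lem:avg} and the summability of $p$, we can fix the labels in such a way that
\[
\limsup_{n\to\infty}\frac1{|Q_n|}\sum_{x\in Q_n}w(x)\le2\delta,\qquad\text{where }w(x):=\sum_{g:\,c(gx)\ne c(x)}p(g).
\]

Call $x$ \emph{bad} if an edge of $\Gamma_\omega$ joins it to another cell. Enumerate $G$, and let $Y_x^+$ and $Y_x^-$ indicate that there is such an edge to a later, respectively an earlier, vertex. Each of the families $Y^\pm$ is independent, and $\EE Y_x^++\EE Y_x^-\le w(x)$. By Lemma \ref{lem:avg}, the proportion of bad vertices in $Q_n$ has upper limit at most $2\delta$, almost surely and in expectation.

The set $Q_n'=\bigcup_{g\in Q_n}C_g$ lies between $\bigcap_{k\in K}kQ_n$ and $KQ_n$, so $|Q_n\triangle Q_n'|=o(|Q_n|)$. Let $L_g$ be the Laplacian of the subgraph of $\Gamma_\omega$ induced on $C_g$. The matrices $\Delta_\omega[Q_n]$ and $\bigoplus_{g\in Q_n}L_g$ have the same compression to the vertices of $Q_n\cap Q_n'$ which are not bad. By \eqref{eq:interlace}, the quantity
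\[
\Bigl\|N_\omega^{Q_n}-\frac1{|Q_n|}\sum_{g\in Q_n}n(L_g)\Bigr\|
\]
has upper limit at most $4\delta$, again almost surely and in expectation. For fixed $E$ the variables $n(L_g)(E)$ are independent and bounded by $|K|$. Lemma \ref{lem:avg} therefore gives $\limsup_n|N_\omega^{Q_n}(E)-\bar N^{Q_n}(E)|\le8\delta$ almost surely. Since $\delta$ was arbitrary, Theorem \ref{thm:mean} shows that $N_\omega^{Q_n}(E)\to N(E)$ almost surely. The same holds for left limits. Applying this at the rational quantiles of $N$ and using monotonicity, we obtain uniform convergence.

\emph{Necessity.} Dominated convergence gives $\|\bar N^{Q_n}-N\|\to0$, so $\beta(Q_n)\to0$ by Theorem \ref{thm:mean}. The distributions $N_\omega^{Q}$ and $N$ have the means $|Q|^{-1}\sum_{y\in Q}m_\omega(y)$ and $\|p\|_1$. Put $a_y=\|p\|_1-m_\omega(y)$. In the notation \eqref{eq:q}, Fatou's lemma gives $q_k(a)\to0$ almost surely. Since $q_k(a)\le\|p\|_1$, also $\EE q_k(a)\to0$.

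We can split $G$ into at most two sets $R$ such that, for each of them, the pairs $[x,sx]$ with $x\in R$ are distinct. Fix one such $R$. Given $\omega$, choose independent signs $\xi_x$, $x\in R$, with means $\eta_x=p(s)-\omega_{[x,sx]}$. Unconditionally they are independent and uniform, and $\EE(\eta_x\mid\xi)=\gamma\xi_x$ with $\gamma=p(s)(1-p(s))>0$. Hence
\[
\sum_{y\in Q_n}\EE(a_y\mid\xi)=\gamma\sum_{x\in R}\bigl(1_{Q_n}(x)+1_{Q_n}(sx)\bigr)\xi_x=2\gamma\sum_{x\in Q_n\cap R}\xi_x+o(|Q_n|).
\]
By Jensen's inequality, $\EE q_k(\EE(a\mid\xi))\to0$. So $\limsup_n|Q_n|^{-1}\sum_{x\in Q_n\cap R}\xi_x\le0$ almost surely, and by symmetry the limit is zero. Summing over the sets $R$ shows that $(Q_n)$ is averaging.
\end{proof}

\section{Optimality}

Remark \ref{rem:cubic} shows that the term $\beta(Q_n)$ for monotiles is optimal. The square root is also needed, even under the hypotheses of \cite{S12} other than temperedness. Take $G=\ZZ$ with $p(\pm1)=1/2$ and $p=0$ elsewhere, and let $Q_n$ be disjoint intervals of length $n$. Then $\beta(Q_n)=1/n$. We have $\Tr\Delta_\omega[Q_n]=2B_n+O(1)$, where the $B_n$ are independent binomial variables with parameters $n-1$ and $1/2$. The event $2B_n-n\ge\sqrt{n\ln n}$ has probability $n^{-1/2+o(1)}$, so it almost surely occurs infinitely often. All spectra lie in $[0,4]$. Comparing means, we get $\|N_\omega^{Q_n}-N\|\ge\frac15\sqrt{\ln n/n}$ infinitely often.

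\begin{Remark}
This example concerns almost sure rates. We do not know whether the factor $\sqrt{\ln|Q|}$ can be omitted in the resulting bound for $\EE\|N^Q_\omega-N\|$, for instance for squares in $\ZZ^2$.
\end{Remark}

The rest of the paper deals with the logarithm in $\phi$.

\begin{Theorem}\label{thm:opt}
There are an infinite solvable group $G$, a finite symmetric generating set $P$, a strictly increasing tempered F\o lner sequence $(Q_n)$ and $c>0$ such that, for $p=1_P$,
\[
\|N_\omega^{Q_n}-N\|\ge c\,\phi(\beta(Q_n))\qquad\text{for all }n .
\]
\end{Theorem}

Here $\Gamma_\omega$ is the Cayley graph, so no randomness is involved. We work with the signature $\sgn A$, the number of positive minus the number of negative eigenvalues of $A$. Deleting one row and the corresponding column changes it by at most one. We construct a matrix consisting of blocks which are nested over $J$ scales. A complete block has signature zero. When a block is cut by the slanted face of a simplex, each scale contributes to the signature on average. When it is cut by a coordinate face, no scale does. Afterwards we realise the matrix on a Cayley graph.

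\subsection*{The matrix}
Let $V$ be the $\FF_2$-vector space with basis $(e_i)_{i\in\ZZ}$. Let $X$ be the set of \emph{nodes} $\xi=(x,a,b,h)$, where $x:V\to\ZZ$ has finite support, $a,b\in V$ and $h\in\ZZ$. We think of $a,b$ as two tracks of a tape, of $h$ as the position of a head, and of the values $x(u)$ as counters. The \emph{moves} are the permutations of $X$ given by
\[
h\mapsto h\pm1,\qquad a\mapsto a+e_{h-1},\qquad b\mapsto b+e_{h-1},\qquad x\mapsto x\pm\delta_{a+b}.
\]
The \emph{level} of $\xi$ is the number, possibly infinite, of initial zeros of the sequence $a_{h-1},a_{h-2},\dots$. If the level is zero, put $\xi^+=(x+\delta_{a+b},a,b,h)$. Otherwise put
\[
\xi_0=(x,a,b,h-1),\qquad\xi_1=(x,a+e_{h-1},b,h-1),\qquad\xi^*=(x,a,b+e_{h-1},h).
\]
The level of $\xi_0$ and $\xi_1$ is one less than that of $\xi$, and every node equals $\xi_i$ for exactly one pair $(\xi,i)$.

We define a symmetric matrix $K$ on the set $X\times\{1,\dots,6\}$ of \emph{sites}. It has the entry $1$ on the following \emph{links}. For $\xi$ of level zero they are
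\[
(\xi,1)\sim(\xi,2)\sim(\xi^+,3),\qquad(\xi,3)\sim(\xi,4)\sim(\xi,5)\sim(\xi,6),
\]
and for $\xi$ of positive level they are
\[
(\xi,1)\sim(\xi_0,1),\quad(\xi_0,6)\sim(\xi,2)\sim(\xi,3)\sim(\xi_1,1),\quad(\xi_1,6)\sim(\xi,4)\sim(\xi,5)\sim(\xi,6).
\]
For $\xi$ of positive level, $K$ also has the entry $6$ between $(\xi,1)$ and $(\xi^*,1)$, the entry $-6$ between $(\xi,5)$ and $(\xi^*,5)$, and the diagonal entries $9$ at $(\xi,3)$ and $-9$ at $(\xi,5)$. All other entries vanish.

Let $\xi=(x,a,b,h)$ have finite level $j$. By induction on $j$, the links lead from $(\xi,1)$ along a path to $(\xi',6)$, where $\xi'$ arises from $\xi$ by raising once each counter in $a+b+\operatorname{span}(e_{h-j},\dots,e_{h-1})$. We call this path a \emph{wire}. A \emph{block of order $j$} is the union of $2^j$ wires whose initial nodes differ only in $\epsilon=(\epsilon_1,\dots,\epsilon_j):=(b_{h-j},\dots,b_{h-1})$. All wires of a block start with the same counter values and end with the same counter values. So the entries $\pm6$ join corresponding sites on different wires.

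Let $\sigma_i$ be the operator on $\ell^2(\FF_2^j)$ which flips $\epsilon_i$. On a block, $K$ is tridiagonal with entries acting on $\ell^2(\FF_2^j)$. Its off-diagonal entries are identities, and its diagonal is the word $w_j$ defined by
\begin{equation}\label{eq:word}
w_0=(0,0\mid0,0,0,0),\qquad w_j=(6\sigma_j,\ w_{j-1},\ 0,\ 9,\ w_{j-1},\ 0,\ -9-6\sigma_j,\ 0).
\end{equation}
Each $w_{j-1}$ stands for two blocks of order $j-1$, one for each value of $\epsilon_j$. A bar marks a link on which a counter is raised. We number the bars along a wire by $t=\sum_it_i2^{i-1}\in\{0,\dots,2^j-1\}$ and identify $t$ with $(t_1,\dots,t_j)\in\FF_2^j$. We index the counters of the block by their coordinates at $h-j,\dots,h-1$. Then \emph{at bar $t$, wire $\epsilon$ raises counter $t+\epsilon\in\FF_2^j$}.

Fix a block of order $J\ge1$ and put $W=2^J$. For a site of the block, let $I\subset\FF_2^J$ be the set of counters raised so far on its wire. For $B\subset\FF_2^J$ and $0\le t\le W$, let $S(B,t)$ be the set of sites with $I\supset B$ and $|I|\le t$.

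\begin{Lemma}\label{lem:block}
The following hold.
\begin{itemize}
\item[(i)] A complete block of any order has signature zero.
\item[(ii)] $\sgn K[S(\emptyset,t)]=W(t_1+\dots+t_J)$ for $t<W$, the binary digits being added in $\ZZ$.
\item[(iii)] $|\sgn K[S(\{u\},W)]|\le2W$ for $u\in\FF_2^J$.
\item[(iv)] $|\sgn K[S(B,t)]|\le12(J+1)W$ for all $B$ and $t$.
\end{itemize}
\end{Lemma}
\begin{proof}
Suppose the row of a site $i$ has just two non-zero entries, both $\pm1$, at its neighbours $i',i''$ on the wire. The variable $f(i)$ then enters the quadratic form only through $\pm2f(i)(f(i')\pm f(i''))$. Splitting off a hyperbolic plane, we may delete $i$ and substitute $f(i'')=\mp f(i')$ without changing the signature. On words this \emph{contraction} replaces $(A,0,A')$ by $(A+A')$, and it may change the sign of the next link. Inside a complete block we perform the same contractions on all wires. The signs then agree on these wires, so the terms $\sigma_j$ keep their signs.

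(i) By induction $w_j$ contracts to $(0,0)$. Indeed, the two copies of $w_{j-1}$ contract to $(0,0)$ and are absorbed by the letters preceding them. This leaves $(6\sigma_j,0,9,0,-9-6\sigma_j,0)$, which contracts to $(0,0)$. The latter word has signature zero.

(ii) and (iii). Keep on each wire $\epsilon$ the sites before the bar with digits $d_1,\dots,d_J$, where $d_j\in\{0,1\}$ depends only on $\epsilon_j$. The retained part of a wire reads, for $j=J,\dots,1$ in turn, $(6\sigma_j)$ if $d_j=0$ and $(6\sigma_j,w_{j-1},0,9)$ if $d_j=1$. It ends with $(0,0)$. Every $w_{j-1}$ occurring here belongs to a completely retained block, since the wires of that block share $\epsilon_j,\dots,\epsilon_J$. Contraction therefore leaves a tridiagonal matrix with the diagonal
\[
(6\sigma_J+9d_J,\ \dots,\ 6\sigma_1+9d_1)
\]
and with unitary off-diagonal entries. The operator $6\sigma_j+9d_j$ is a direct sum of $W/2$ copies of a $2\times2$ matrix. Its eigenvalues are $\pm6$ if $d_j\equiv0$, they are $3$ and $15$ if $d_j\equiv1$, and they are $-3$ and $12$ if $d_j$ is not constant. The off-diagonal part has norm at most $2$, so it does not affect the signature. Hence the signature is $W\cdot|\{j:d_j\equiv1\}|$.

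The choice $d_j=t_j$ gives (ii). The choice $d_j=u_j+\epsilon_j$ mod $2$ shows that the complement of $S(\{u\},W)$ in the block has signature zero. This set and its complement are joined only by one link on each wire. Deleting $W$ sites of $S(\{u\},W)$ decouples them, so (iii) follows from (i).

(iv) Call a sub-block \emph{split} if it meets both $S(B,t)$ and its complement. Each of the conditions $I\supset B$ and $|I|\le t$ changes its truth value at most once along a wire. The wires of a sub-block have a common initial and a common final set $I$. So if the sub-block is split, one of the two conditions changes on each of its wires. Thus a wire meets at most two split sub-blocks of each order $j=0,\dots,J$. In each split sub-block of order $j$ delete the sites of level $j$, of which there are six per wire. At most $12(J+1)W$ sites are deleted. What remains of $S(B,t)$ is a union of mutually uncoupled complete blocks, and (i) applies.
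\end{proof}

Let $\kappa=2^{-9}$ and $R=W/\kappa$. For $L\in\NN$ put $V_L=\operatorname{span}(e_0,\dots,e_{L-1})$ and $M=2^L$. Let $X_{J,L}$ be the set of nodes with $1\le h\le L$ and $a,b\in V_L$ for which $x$ lies in the simplex
\[
\operatorname{supp}x\subset V_L,\qquad x\ge0,\qquad\textstyle\sum_ux(u)\le(R-1)M .
\]
Thus $|X_{J,L}|=L4^L\binom{RM}{M}$. We write $K[X_{J,L}]$ for the compression to the sites over these nodes.

\begin{Lemma}\label{lem:simplex}
There are $c,C>0$ such that for all large $J$ and all $L\ge L_0(J)$,
\[
cJ2^{-J}\le\frac{\sgn K[X_{J,L}]}{|X_{J,L}|}\le CJ2^{-J}.
\]
\end{Lemma}
\begin{proof}
We fix $J$ and let $L\to\infty$. The sites of level at most $J$ form mutually uncoupled blocks of order $J$. Keep only the blocks whose head positions all lie in $\{1,\dots,L\}$. This discards a proportion $2^{-J-1}+o(1)$ of the nodes of $X_{J,L}$, and so changes the normalised signature by at most $3/W+o(1)$.

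A block is determined by its initial counter values $y$, its head positions, and the tape outside its $J$ cells. The cell just below these carries the digit $1$ on track $a$. For the blocks in question there are therefore $(L-J)\,2^{L-J-1}\,2^{L-J}=(1+o(1))L4^L/(2W^2)$ choices of the data other than $y$.

Such a block can meet $X_{J,L}$ only if $y$ is supported in $V_L$, is at least $-1$ on the $W$ counters of the block, and is non-negative elsewhere. The intersection is then $S(B,t)$, where
\[
B=\{u:y(u)=-1\},\qquad t=\min\Bigl(W,\ (R-1)M-\sum_uy(u)\Bigr).
\]
It is empty unless $|B|\le t$. The number of $y$ with given $(B,t)$ is $\binom{RM-t-1}{M-|B|-1}$ for $t<W$, and $\binom{RM-W}{M-|B|}$ for $t=W$. Put $\theta=1/R$. After division by $\binom{RM}M$ these numbers converge to
\[
\pi(B,t)=\theta^{|B|+1_{\{t<W\}}}(1-\theta)^{t-|B|}.
\]
Consequently
\begin{equation}\label{eq:Sigma}
\Bigl|\frac{\sgn K[X_{J,L}]}{|X_{J,L}|}-\frac{\Sigma}{2W^2}\Bigr|\le\frac3W+o(1),\qquad\Sigma:=\sum_{|B|\le t\le W}\pi(B,t)\sgn K[S(B,t)].
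\end{equation}

We evaluate $\Sigma$ by Lemma \ref{lem:block}, using $\theta W=\kappa$. The term $(\emptyset,W)$ vanishes. The digit sums of $0,\dots,W-1$ add up to $JW/2$, so the terms $(\emptyset,t)$ with $t<W$ contribute between $\kappa(1-\kappa)JW/2$ and $\kappa JW/2$. The terms $(\{u\},W)$ contribute at most $2\kappa W$ in modulus. The remaining terms have total weight at most
\[
(1+\theta W)(1+\theta)^W-1-2\theta W\le\eul^{2\kappa}-1-2\kappa\le4\kappa^2,
\]
so they contribute at most $48\kappa^2(J+1)W$ in modulus. Since $48\kappa<1/10$, we get $\kappa JW/3\le\Sigma\le\kappa JW$ for large $J$. Now \eqref{eq:Sigma} proves the claim.
\end{proof}

\subsection*{Passage to a Cayley graph}
Matrices over a group ring act by left convolution.

\begin{Lemma}\label{lem:cayley}
Let $G_0$ be a finitely generated group and let $H\in M_6(\QQ G_0)$ be selfadjoint. Then there are a finite solvable group $F$, a Cayley graph of $G_0\times F$ of finite degree with Laplacian $\Delta$, and constants $E_0,c_0\in\RR$ and $c_1>0$ such that for all finite $Q\subset G_0$
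\[
\frac{\sgn(E_0-\Delta[Q\times F])}{|Q\times F|}=c_0+c_1\frac{\sgn H[Q]}{|Q|}.
\]
\end{Lemma}
\begin{proof}
Let $F_1$ be the group of $6\times6$ matrices generated by the diagonal sign matrices and a cyclic shift. It is solvable, orthogonal and absolutely irreducible. On $G_1=G_0\times F_1$ put $\psi(g,f)=\Tr(H(g)f^{-1})$, where $H(g)$ is the coefficient of $g$ in $H$. The function $\psi$ is invariant under inversion. After multiplying $H$ by a positive integer we may assume that $\psi$ has integer values. By Schur orthogonality, the compression of $\psi$ to $Q\times F_1$ is equivalent to the direct sum of a zero matrix and six copies of $\frac{|F_1|}{6}H[Q]$.

Write $\psi=\sum_{i=1}^k\eta_i1_{S_i}$ with signs $\eta_i$ and finite symmetric sets $S_i$. By adding two cancelling terms we may assume that $S_1$ generates $G_1$. Let $F_2=\FF_2^\nu$ with $\nu$ large, and let $\chi$ be a non-trivial character of $F_2$. Choose distinct non-zero $f_i\in F_2$ with $\chi(f_i)=\eta_i$, and put
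\[
T=\{\chi=-1\}\setminus\{f_1,\dots,f_k\},\qquad P=(\{\id\}\times T)\cup\bigcup_{i=1}^k(S_i\times\{f_i\}).
\]
The set $P$ is symmetric and does not contain the unit. As $|T|>2^{\nu-2}$ and $\chi=-1$ on $T$, the set $T$ generates $F_2$. Hence $P$ generates $G_1\times F_2$.

Let $F=F_1\times F_2$ and $E_0=|P|+|T|$. Then $E_0-\Delta$ is $|T|$ plus convolution with $1_P$. On the component belonging to a character $\chi'$ of $F_2$ it acts as
\[
|T|+\sum_{f\in T}\chi'(f)+\sum_{i=1}^k\chi'(f_i)1_{S_i}.
\]
For $\chi'=\chi$ this is $\psi$. For $\chi'\ne\chi$ it is bounded below by $|T|-k-\sum_i|S_i|$, which is positive for large $\nu$. The assertion follows with $c_0=1-2^{-\nu}$ and $c_1=6/|F|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
Let $U$ be the shift $e_i\mapsto e_{i+1}$ on $V$, and let $\langle a,z\rangle=\sum_ia_iz_i\in\FF_2$. On $G_0=X\times V\times\FF_2$ define the product of $(x,a,b,h,z,s)$ and $(x',a',b',h',z',s')$ to be
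\[
\bigl(x+x'',\ a+U^ha',\ b+U^hb',\ h+h',\ z+U^hz',\ s+s'+\langle a,U^hz'\rangle\bigr),
\]
where $x''(a+b+U^hu)=x'(u)$. The coordinates $(a,b,z,s)$ form a two-step nilpotent group on which $\ZZ$ acts by the shift. The resulting semidirect product acts affinely on $V$, and $G_0$ is the associated permutational wreath product with $\ZZ$. So $G_0$ is a solvable group. The moves, leaving $(z,s)$ fixed, are right multiplications by fixed elements of $G_0$. So are the involutions
\[
\zeta:(z,s)\mapsto(z+e_{h-1},\,s+a_{h-1}),\qquad\iota:s\mapsto s+1,
\]
and $\iota$ is central. Together these maps act transitively, so they provide a finite set of generators. We reverse the order of multiplication, which turns them into left multiplications.

By its definition, $K$ is a finite sum of terms $A+A^*$, where $A$ is the product of a rational $6\times6$ matrix, some moves, and one of the projections $\frac12(1\pm(-1)^{a_{h-1}})$. In this expression replace $(-1)^{a_{h-1}}$ by $\zeta$, and multiply the sum by $\frac12(1-\iota)$. We obtain a selfadjoint $H\in M_6(\QQ G_0)$.

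For large $J$ choose $L\ge\max(R,L_0(J))$ and put $Y_J=X_{J,L}\times V_L\times\FF_2$. The proportion of points of the simplex which lie on its slanted face is $1/R$. Hence each generator $g$ satisfies $|gY_J\setminus Y_J|\le|Y_J|/R$. Moreover $\zeta$ and $\iota$ preserve $Y_J$.

The operator $H[Y_J]$ vanishes on functions which do not depend on $s$. For $w\in V_L$, it acts on the functions $f(\xi)(-1)^{s+\langle w,z\rangle}$ like $K[X_{J,L}]$, except that the digit $a_{h-1}+w_{h-1}$ is read in place of $a_{h-1}$. The substitution $(a,b)\mapsto(a+w,b+w)$ commutes with all moves and preserves $X_{J,L}$. So each of these $2^L$ components is equivalent to $K[X_{J,L}]$. By Lemma \ref{lem:simplex},
\begin{equation}\label{eq:HY}
\frac{\sgn H[Y_J]}{|Y_J|}=\frac{\sgn K[X_{J,L}]}{2|X_{J,L}|}\asymp J2^{-J}.
\end{equation}

Apply Lemma \ref{lem:cayley}, and put $G=G_0\times F$ and $Q_J=Y_J\times F$. The $G_0$-coordinates of the elements of $P$ are fixed words in the generators. Hence $0<\beta(Q_J)\le C2^{-J}$, and $(Q_J)$ is a F\o lner sequence. Lemma \ref{lem:cayley} says that
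\[
N_\omega^{Q_J}(E_0)+N_\omega^{Q_J}(E_0-)-1=c_0+c_1\frac{\sgn H[Y_J]}{|Y_J|}.
\]
Letting $J\to\infty$, we find from Theorem \ref{thm:mean} and \eqref{eq:HY} that $N(E_0)+N(E_0-)-1=c_0$. Subtracting the two identities gives
\[
2\,\|N_\omega^{Q_J}-N\|\ge c_1\frac{\sgn H[Y_J]}{|Y_J|}\ge c'J2^{-J}\ge c''\phi(\beta(Q_J)).
\]
Finally we pass to a strictly increasing tempered subsequence, which exists by \cite{L01}.
\end{proof}

\end{document}
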